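\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\let\epsilon\varepsilon
\def\defn#1{\textit{\textbf{\boldmath #1}}}
\def\R{\mathbb R}
\def\Circ{\mathbb R/L\mathbb Z}

\title{The Easiest Polygons to Escape:\\ Sharp Bounds on the Critical Speed Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{escaper} with speed $1$ is inside a region, and a \emph{pursuer} with speed $r$, who must stay out of its interior, tries to be present whenever the escaper reaches the boundary. The least speed $r^*$ that suffices is at least $\rho$, the largest ratio of pursuer distance to escaper distance between two exits. Abel, Akitaya, Demaine, Demaine, Hesterberg, Ku, and Lynch proved that $r^*<10.89898\,\rho$ for simple polygons and polyhedra. We determine the optimal constant for simple polygons. Whether the pursuer may use the whole exterior or only the boundary, $r^*\le\kappa\rho$, where $\kappa\approx3.717$ is the value of an explicit extremal problem on four points in the plane. No smaller constant works for a pursuer on the boundary, and $\kappa$ is within $0.4\%$ of optimal for a pursuer in the exterior. For regions of any dimension and topology, with any pursuer domain, we prove $r^*\le2\sqrt7\,\rho<5.2916\,\rho$. For arbitrary domains and arbitrary exit sets, we prove that the optimal constant is exactly~$8$.
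\end{abstract}

\section{Introduction}

How fast must a zombie be to keep you trapped in a building? At the very least, it must survive the obvious trick: you show yourself at one door and then sprint to another. But you can do better than that, by circling and feinting in the middle of the room and choosing a door at the last moment. In this paper, we determine how much such cleverness can be worth.

\paragraph{Related work: Pursuit--escape.}
The case of a disk is a classic puzzle, also known as the Lady in the Lake; see \cite{ESC,VP} for its history. Abel et al.~\cite{ESC} defined the \defn{pursuit--escape game} for a general escaper domain $D_h$, pursuer domain $D_z$, and exit set $X\subseteq D_h\cap D_z$. They showed that there is a \defn{critical speed ratio} $r^*$ such that the pursuer wins exactly when they are at least $r^*$ times as fast as the escaper. In their main example, $D_h$ is a simple polygon $P$, the exit set is $\partial P$, and $D_z$ is either $\partial P$ (the \defn{moat model}) or the closed exterior of $P$ (the \defn{exterior model}).

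Let $d_h$ and $d_z$ be the shortest-path metrics of the two domains. The door-to-door sprint shows that $r^*$ is at least the \defn{sprint ratio}
$$\rho=\sup_{p\ne q\in X}\frac{d_z(p,q)}{d_h(p,q)}.$$
The approximation theorem of Abel et al.\ \cite[Theorem~3.2]{ESC} is the converse bound $r^*\le2(3+\sqrt6)\rho<10.89898\,\rho$. It applies to simple polygons and to polyhedra homeomorphic to a sphere, when the pursuer may use the boundary and any part of the exterior. Among the shapes they solve exactly, $r^*/\rho$ is largest for the equilateral triangle, where $r^*=(3+\sqrt5)\sqrt2$ and $\rho=2$, so that $r^*/\rho>3.7024$.

\paragraph{Related work: Lipschitz extension.}
We describe a winning pursuer by a set of safe positions for each escaper position, a form of the stable bridges of differential games \cite{KS}. The game then becomes a Lipschitz extension problem for set-valued maps. Kovalev \cite{Kov} recently found the sharp extension constant $2e$ in a related setting, where the values are convex sets in a Banach space; our pursuer domains have no such convexity. We also need a variant of Kirszbraun's theorem \cite{Kir}, whose proof follows the angle-comparison approach of \cite{Kir,LS}. Demaine and Ku \cite{DK} extend boundary foldings of a polygon that do not expand Euclidean distances. Our variant assumes only that shortest-path distances are not expanded.

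\paragraph{Our problem: The optimal constant.}
How large can $r^*/\rho$ be? For polygons, the answer comes from just four points. Write $|pq|$ for Euclidean distance, and define $\kappa$ as the supremum of all $r$ for which there are points $a,b,c,h\in\R^2$ with
\begin{equation}\label{eq:kappa}
r\,|ha|<|ac|+\tfrac12|bc|
\qquad\text{and}\qquad
r\max\{|hb|,|hc|\}<|ab|+|ac|+\tfrac12|bc|.
\end{equation}
Lemma~\ref{lem:value} shows that $3.7168<\kappa<3.7172$.

\paragraph{Our results.}
Table~\ref{tab} summarizes our bounds.
\begin{itemize}
\item In Section~\ref{sec:upper}, we prove that $r^*\le\kappa\rho$ for every simple polygon, in both the moat and exterior models. Thus the polynomial-time algorithm for $\rho$ in \cite[Theorem~3.3]{ESC} is in fact a $3.7172$-approximation algorithm for $r^*$.
\item In Section~\ref{sec:lower}, we prove that $\kappa$ is optimal, using stars with long thin spikes in the moat model. In particular, the equilateral triangle narrowly fails to be the worst case.
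\item In Section~\ref{sec:general}, we prove that $r^*\le2\sqrt7\,\rho$ whenever every boundary point of $D_h\subseteq\R^k$ is an exit. This covers every instance of \cite[Theorem~3.2]{ESC}, with less than half the constant. With no hypothesis on the exit set, we prove that $r^*\le8\rho$ and that $8$ is optimal.
\end{itemize}
We do not determine the optimal constant for the exterior model on its own, or for polyhedra.

\begin{table}[h]
\centering
\def\arraystretch{1.25}
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Instances}&\textbf{Upper in \cite{ESC}}&\textbf{New upper}&\textbf{Lower}\\\hline
Simple polygon, moat model&$10.89898$&$\kappa\approx3.717$&$\kappa$\\\hline
Simple polygon, exterior model&$10.89898$&$\kappa\approx3.717$&$3.7024$ \cite{ESC}\\\hline
Polygon or polyhedron, any $D_z$&$10.89898$&$2\sqrt7\approx5.292$&$\kappa$\\\hline
Arbitrary $D_h$, $D_z$, $X$&none&$8$&$8$\\\hline
\end{tabular}
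\caption{Bounds on the supremum of $r^*/\rho$ over each class of instances.}
\label{tab}
\end{table}

\section{Brief Model}\label{sec:model}

We use the model of \cite[Section~2]{ESC}, and recall only what we need.

\paragraph{Domains.}
The sets $D_h$, $D_z$, and $X$ are closed, locally finitely rectifiable subsets of Euclidean space. We assume that $D_h$ and $D_z$ are each connected by paths of finite length. Then shortest paths exist, and closed balls of $d_h$ and $d_z$ are compact \cite[Lemma~A.1]{ESC}. We also assume $0<\rho<\infty$.

\paragraph{Strategies and winning.}
A pursuer strategy maps each $1$-Lipschitz path $[0,\infty)\to D_h$ to an $r$-Lipschitz path $[0,\infty)\to D_z$, in such a way that the output on $[0,t]$ depends only on the input on $[0,t]$. It \defn{wins $G_\epsilon$} if, whenever the escaper is at an exit, the pursuer is at $d_z$-distance less than $\epsilon$ from that exit. The \defn{pursuer wins} if such a strategy exists for every $\epsilon>0$. By \cite[Section~5]{ESC}, this happens if and only if $r\ge r^*$.

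\paragraph{Guard maps.}
An \defn{$r$-guard map} assigns to each $h\in D_h$ a nonempty compact set $W(h)\subseteq D_z$ such that $W(x)=\{x\}$ for every exit $x$, and $W$ is $r$-Lipschitz in the Hausdorff metric. That is, every point of $W(h)$ is within distance $r\,d_h(h,h')$ of $W(h')$.

\begin{lemma}\label{lem:guard}
The pursuer wins at speed ratio $r$ if and only if there is an $r$-guard map.
\end{lemma}

\begin{proof}
Given $W$, a step $\delta>0$, and an escaper path $\gamma$, choose points $z_i\in W(\gamma(i\delta))$ in turn, by a fixed rule, so that $d_z(z_{i-1},z_i)\le r\delta$. The pursuer waits at $z_0$ until time $\delta$, and runs from $z_{i-1}$ to $z_i$ during $[i\delta,(i+1)\delta]$. If the escaper is at an exit during this interval, then both that exit and the pursuer are within $r\delta$ of $z_i$. So this strategy wins $G_\epsilon$ when $2r\delta<\epsilon$.

Conversely, consider all strategies that win $G_\epsilon$, played against all escaper paths. Let $W_\epsilon(h)$ be the closure of the set of pursuer positions that occur while the escaper is at $h$. Any such escaper path can be continued along a shortest path to $h'$, so $W_\epsilon$ is $r$-Lipschitz. For an exit $x$, the set $W_\epsilon(x)$ lies within $\epsilon$ of $x$. Hence the sets $W_\epsilon(h)$ are nonempty and compact. They shrink as $\epsilon\to0$, and so converge to their intersection $W(h)$, which defines an $r$-guard map.
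\end{proof}

The same stepping argument, with $\delta\to0$ and the Arzel\`a--Ascoli Theorem, shows that a guard map can be \defn{followed} along any escaper path $\gamma$: through each point of $W(\gamma(t_0))$ passes an $r$-Lipschitz path $\zeta$ with $\zeta(t)\in W(\gamma(t))$ for all $t$, both before and after $t_0$.

\paragraph{Nonpositive curvature.}
A simple polygon with its shortest-path metric $d$ is a CAT(0) space, and so is a chain of polygons and segments glued at single points. We use the following standard facts about such spaces \cite[Part~II]{BH}. The distance between two points moving along shortest paths at constant speeds is a convex function of time. Angles at a point $y$ lie in $[0,\pi]$ and satisfy the triangle inequality and the \defn{cosine inequality}
$$d(x,x')^2\ge d(y,x)^2+d(y,x')^2-2\,d(y,x)\,d(y,x')\cos\angle_y(x,x').$$
Finally, leaving $y$ at an acute angle to the shortest path to $x$ initially decreases the distance to~$x$.

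\section{$3.7172$-Approximation for Polygons}\label{sec:upper}

In this section, we prove our main upper bound.

\begin{theorem}[upper bound]\label{thm:upper}
For any simple polygon $P$ with exit set $X=\partial P$, in either the moat or the exterior model, $r^*\le\kappa\rho$.
\end{theorem}

The idea is easiest to see in the moat model. Each exit confines the pursuer to an arc of the boundary around that exit. We pick the two exits whose arcs overlap least, and keep the pursuer in their overlap. The challenge is that this pair changes as the escaper moves, so the overlap might jump. We show that a jump would produce a solution of~\eqref{eq:kappa}.

We twice use the following version of Kirszbraun's theorem, proved in Appendix~\ref{app}.

\begin{lemma}[Extension Lemma]\label{lem:ext}
Let $S\subset\R^2$ be compact, with (possibly infinite) shortest-path metric $d_S$. Let $A$ be a closed set with $\partial S\subseteq A\subseteq S$, and let $\Pi$ be a simple polygon with its shortest-path metric. Then every continuous map $f:A\to\Pi$ that is $r$-Lipschitz for $d_S$ extends to a map $S\to\Pi$ that is $r$-Lipschitz for $d_S$.
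\end{lemma}

\subsection{The Constant}

\begin{lemma}\label{lem:value}
$3.7168<\kappa<3.7172$.
\end{lemma}

\begin{proof}
Take $h=(0,0)$, $a=(-427,100)$, $b=(386,574)$, and $c=(386,-574)$. Then $|ac|>1056.05$, $|ab|>941.08$, $|ha|<438.56$, and $|hb|=|hc|<691.72$, so \eqref{eq:kappa} holds for some $r>3.7168$.

For the upper bound, consider any solution of \eqref{eq:kappa}, and put $u=|ac|+\frac12|bc|$ and $y=|ab|$. Expanding $|11(a-h)+5(b-h)+7(c-h)|^2\ge0$ and then applying Cauchy--Schwarz gives
$$23\left(11|ha|^2+5|hb|^2+7|hc|^2\right)\ge77|ac|^2+35|bc|^2+55y^2\ge\tfrac{1540}{31}u^2+55y^2.$$
By \eqref{eq:kappa}, $r^2$ times the left side is less than $253u^2+276(u+y)^2$. Thus
$$\left(\tfrac{1540}{31}r^2-529\right)u^2-552\,uy+\left(55r^2-276\right)y^2<0.$$
At $r=3.7172$, the coefficients of $u^2$ and $y^2$ exceed $157.42$ and $483.96$, whose product exceeds $276^2$. So this quadratic form is positive definite for all $r$ above a threshold smaller than $3.7172$.
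\end{proof}

\subsection{Necklace Coordinates}

First we put both models in a common form: a cyclic chain $Z$ of \defn{beads}, in which consecutive beads share one point, called a \defn{joint}. The \defn{base} of a bead is the segment between its two joints.
\begin{itemize}
\item In the moat model, $Z=\partial P$, the joints are the vertices, and the beads are the edges.
\item In the exterior model, $Z$ is the convex hull of $P$ minus the interior of $P$. Shortest pursuer paths between points of $Z$ stay in $Z$. The joints are the vertices of $P$ on the boundary of the hull. Each bead is either an edge of $P$ or a \defn{pocket}, a simple polygon bounded by its base and a chain of $\partial P$.
\end{itemize}
Scale the metric of $Z$ by $1/\rho$, so that $d_z\le d_h$ on exits, and fix $r>\kappa$. By Lemma~\ref{lem:guard}, it suffices to construct an $r$-guard map with values in $Z$.

The bases form a closed curve $\sigma:\Circ\to Z$, parameterized by arc length. Each base is shorter than $L/2$, so shortest paths between points of a bead stay in that bead. For a point $y$ in the bead with base $\sigma([\alpha,\beta])$, define its \defn{position} $v(y)$ and \defn{depth} $\ell(y)$ by
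$$v(y)+\ell(y)=\alpha+d_z(\sigma(\alpha),y),\qquad v(y)-\ell(y)=\beta-d_z(y,\sigma(\beta)).$$
Then $\ell(y)\ge0$ and $\alpha\le v(y)\le\beta$, and the point $\sigma(t)$ has position $t$ and depth $0$. Moreover, $\alpha<v(y)<\beta$ unless $y$ is a joint. Indeed, a joint is a convex vertex of a pocket, so no shortest path in the pocket passes through it.

Write $\|yy'\|$ for the distance between $v(y)$ and $v(y')$ in $\Circ$. The functions $v\pm\ell$ are $1$-Lipschitz along paths, and paths between beads go through joints. Therefore
\begin{align}
d_z(y,y')&\ge\|yy'\|+|\ell(y)-\ell(y')|&&\text{for all $y,y'\in Z$,}\label{eq:N1}\\
d_z(y,y')&=\|yy'\|+\ell(y)+\ell(y')&&\text{if $y$ and $y'$ lie in different beads.}\label{eq:N2}
\end{align}
In \eqref{eq:N2}, a joint may be counted in either of its beads. For $h\in P$ and an exit $p$, define
$$\delta_h(p)=r\,d_h(h,p)-\ell(p).$$

\subsection{Three Exits}

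The next lemma says that the escaper cannot be close to three exits that are spread around the necklace. It is the only place in this section where the exact value of $\kappa$ matters.

\begin{lemma}\label{lem:three}
Let $a,b,c$ be exits, let $\xi=\|ca\|$, $\eta=\|ab\|$, and $2w=\|bc\|$, and suppose that $\xi+\eta+2w=L$. Then no $h\in P$ satisfies all of
$$\delta_h(a)\le\xi+w,\qquad\delta_h(b)\le L-w,\qquad\delta_h(c)\le L-w.$$
\end{lemma}

\begin{proof}
We can assume $\xi\ge\eta$, because otherwise swapping $b$ and $c$ only weakens the first condition. Call the three right-hand sides $R_a,R_b,R_c$, so $L/2\le R_a\le R_b=R_c\le L$.

The three positions cut $\Circ$ into arcs of lengths $\xi,\eta,2w\le L/2$. Let $T:\Circ\to\R^2$ map these arcs isometrically onto the sides of a (possibly degenerate) triangle $a'b'c'$. Choose the origin to minimize $\lambda=\max_{x\in\{a,b,c\}}|x'|/R_x$. Then the origin lies in the convex hull of the vertices attaining this maximum. By the definition of $\kappa$, we have $\lambda\ge1/\kappa>1/r$.

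The median from $a'$ has length at most $L/2-w$. Walk a distance $L/6$ along it, stopping early if it ends. The resulting point is within $L/6$ of $a'$ and within $L/3$ of $b'$ and $c'$, so $\lambda\le L/(3R_b)$. Hence $|T|\le L/3$ everywhere.

We claim that the following map $f:Z\to\R^2$ is $1$-Lipschitz:
$$f(y)=\left(1+\frac{2\ell(y)}L\right)T(v(y)).$$
This is clear on beads that are segments. Consider an interior point $y$ of a pocket with base length $B<L/2$. Let $2\theta$ be the angle at $y$ between the shortest paths to the two joints, and let $s=\sin\theta$. The gradients of $v$ and $\ell$ at $y$ are orthogonal, with lengths $s$ and $\sqrt{1-s^2}$. The two paths have total length $B+2\ell$, so the cosine inequality gives $s(B+2\ell)\le B$. Thus $s\ell\le L(1-s)/4$, that is, $(1+2\ell/L)s\le(1+s)/2$. Along a unit-speed path through $y$, Cauchy--Schwarz now gives
$$|\dot f|^2\le\Big(\big(1+\tfrac{2\ell}L\big)|\dot v|+\tfrac23|\dot\ell|\Big)^2\le\Big(\frac{1+s}2\Big)^2+\frac49(1-s^2)\le\frac{1+s^2}2+\frac{1-s^2}2=1,$$
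proving the claim.

Because $d_z\le d_h$ on exits, Lemma~\ref{lem:ext} (with $\Pi$ a large square) extends $f|_{\partial P}$ to a $1$-Lipschitz map $F:(P,d_h)\to\R^2$. For any $h\in P$, some vertex $x'$ attaining $\lambda$ satisfies $F(h)\cdot x'\le0$. For the corresponding exit $x$,
$$d_h(h,x)\ge|F(h)-f(x)|\ge|f(x)|=\lambda R_x\Big(1+\frac{2\ell(x)}L\Big)>\frac{R_x+\ell(x)}r,$$
so $\delta_h(x)>R_x$.
\end{proof}

\subsection{Tight Pairs}

Define the $r$-Lipschitz function $\mu$ and the compact set $\Omega$ by
$$\mu(h)=\tfrac12\min_{p,q\in X}\big(\delta_h(p)+\delta_h(q)-\|pq\|\big),\qquad\Omega=\{h\in P:\mu(h)\le L/2\},$$
and let $e_h(p)=\delta_h(p)-\mu(h)$. Then
\begin{equation}\label{eq:excess}
e_h(p)+e_h(q)\ge\|pq\|\quad\text{for all exits $p,q$,}
\end{equation}
and in particular $e_h\ge0$. A pair of exits, possibly equal, is \defn{tight} at $h$ if equality holds. If a tight pair lies in different beads, then \eqref{eq:N2} gives
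\begin{equation}\label{eq:far}
2\mu(h)\ge r\,d_z(p,q)-\ell(p)-\ell(q)-\|pq\|=(r-1)\,d_z(p,q).
\end{equation}
Two exits with $\|pq\|=L/2$ lie in different beads, and $r>3$. So for $h\in\Omega$, every tight pair has $\|pq\|<L/2$. The arcs of radii $e_h(p)$ and $e_h(q)$ around $v(p)$ and $v(q)$ then meet in exactly one point, the pair's \defn{contact point}. We order each tight pair $(p,q)$ so that this point is $v(p)+e_h(p)=v(q)-e_h(q)$.

\begin{lemma}\label{lem:contact}
For $h\in\Omega$, any two tight pairs $(p,q)$ and $(p',q')$ have the same contact point, and satisfy $e_h(p')+e_h(q)<L/2$.
\end{lemma}

\begin{proof}
Write $e=e_h$. Among all exits that belong to tight pairs, let $c$ maximize $e$, and let $a$ be its partner in a tight pair. Translate and reflect the coordinate so that $v(c)=-e(c)$ and $v(a)=e(a)$, and let $\xi=e(a)+e(c)<L/2$. Let $b$ be any exit that belongs to a tight pair, and represent $v(b)$ in $(v(a)-L/2,\,v(a)+L/2]$.

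\textbf{Case 1:} $v(b)<v(c)+L/2$. Then $v(b)$ is within $L/2$ of both $v(a)$ and $v(c)$. Applying \eqref{eq:excess} to $b,c$ and to $b,a$ gives $e(b)\ge|v(b)|$.

\textbf{Case 2:} $v(b)\ge v(c)+L/2$. Then $v(b)>0$, and we claim that $e(b)>v(b)$. The exits $a,b,c$ satisfy the hypothesis of Lemma~\ref{lem:three}, with $\eta=v(b)-v(a)$ and $2w=L-\xi-\eta$. Let $t=(\xi+\eta)/2=L/2-w$. If the claim fails, then
$$e(b)\le\min\{e(c),\,2t-e(c)\}=t-|e(c)-t|.$$
Move $h$ a distance $|e(c)-t|/r$ along a shortest path, toward $c$ if $e(c)\ge t$ and toward $a$ otherwise. If that exit is reached earlier, stop there; its value of $\delta$ is then at most $0$. Because $\delta_h\le L/2+e$, the resulting point $h'$ satisfies
$$\delta_{h'}(a)\le L/2+\xi-t=\xi+w,\qquad\delta_{h'}(b),\ \delta_{h'}(c)\le L/2+t=L-w,$$
contradicting Lemma~\ref{lem:three}.

In both cases, the arc of radius $e(b)$ around $v(b)$ contains $0$. Hence every tight pair has contact point $0$. It follows that $e(b)$ is exactly the distance from $v(b)$ to $0$ in $\Circ$. This rules out Case~2, and gives $|v(b)|=e(b)\le e(c)$. So all these positions lie in $[v(c),v(c)+L/2)$, which proves the second assertion.
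\end{proof}

Let $m(h)\in\Circ$ denote the common contact point.

\begin{lemma}\label{lem:move}
The map $m$ is continuous on $\Omega$ and has the following properties.
\begin{enumerate}
\item Along a path of length $s$ in $\Omega$, with $m$ lifted continuously to $\R$, each of $m-\mu$ and $m+\mu$ changes by at most $rs$.
\item Every exit $x$ lies in $\Omega$, with $m(x)=v(x)$ and $\mu(x)=-\ell(x)$.
\item If $\mu(h)<0$, then $\sigma(m(h))$ is not a joint.
\end{enumerate}
\end{lemma}

\begin{proof}
As $h'\to h$, every limit of tight pairs at $h'$ is tight at $h$. So continuity follows from Lemma~\ref{lem:contact} and the compactness of $X$.

(1) Let $(p,q)$ be tight at $h$ and let $(p',q')$ be tight at $h'$. Represent their positions by the real numbers $m(h)-e_h(p)$, $m(h)+e_h(q)$, and likewise at $h'$. By Lemma~\ref{lem:contact} and compactness again, these four numbers differ by less than $L/2$ once $h'\in\Omega$ is close enough to $h$. Then \eqref{eq:excess} at $h'$ gives $e_{h'}(q)\ge v(q)-v(p')-e_{h'}(p')=v(q)-m(h')$. Thus
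$$m(h')-\mu(h')\ge v(q)-\delta_{h'}(q)\ge v(q)-\delta_h(q)-r\,d_h(h,h')=m(h)-\mu(h)-r\,d_h(h,h').$$
Exchanging $h$ with $h'$ gives the opposite bound, and reflecting the coordinate gives both bounds for $m+\mu$. These local bounds add up along any path.

(2) By \eqref{eq:N1}, $\delta_x(p)\ge d_z(x,p)-\ell(p)\ge\|xp\|-\ell(x)$ for every exit $p$. So $\mu(x)\ge-\ell(x)$, and the pair $(x,x)$ attains equality.

(3) By \eqref{eq:far}, a tight pair lies in one bead and includes no joint. Both of its positions, and hence its contact point, are then interior to that bead's base.
\end{proof}

\subsection{Pursuer Strategy}

In the moat model, $\ell=0$ and $\mu\ge0$, and we can simply take $W(h)=\sigma([m(h)-\mu(h),m(h)+\mu(h)])$ on $\Omega$ and $W(h)=\partial P$ elsewhere. In the exterior model, the two ends of this arc must sometimes be pulled into a pocket. The following proof handles both cases.

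\begin{proof}[Proof of Theorem~\ref{thm:upper}]
On $\Omega$, define $t_\pm=m\pm\max\{\mu,0\}$. By Lemma~\ref{lem:move}(1), $m$ is $r$-Lipschitz along paths, and hence so are $t_-=\min\{m-\mu,m\}$ and $t_+=\max\{m+\mu,m\}$. We first construct the two ends $F_\pm:\Omega\to Z$, one bead at a time.

Fix a sign, write $t=t_\pm$, and fix a bead $\Pi$ with base $\sigma([\alpha,\beta])$. Let $S=\{h\in\Omega:t(h)\in[\alpha,\beta]\}$. On $S$ we regard $t$, and hence $m$, as a continuous real function. If $\Pi$ is a segment, define $F_\pm=\sigma\circ t$ on $S$. Suppose now that $\Pi$ is a pocket. Call $h\in S$ an \defn{anchor} if $t(h)\in\{\alpha,\beta\}$ or $\mu(h)=L/2$. By Lemma~\ref{lem:move}(3), every anchor has $\mu\ge0$. The anchors and the exits in $S$ form a closed set $A\supseteq\partial S$. Define $F_\pm(h)=\sigma(t(h))$ for anchors and $F_\pm(x)=x$ for exits. By Lemma~\ref{lem:move}(2), every exit in $S$ lies in $\Pi$, and is an anchor only if it is a joint. So $F_\pm:A\to\Pi$ is well defined and continuous.

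We check that it is $r$-Lipschitz for $d_S$. For two anchors, this holds because $t$ is $r$-Lipschitz along paths. For two exits, it holds because $d_z\le d_h\le d_S$. Now suppose that a path of length $s$ in $S$ joins an exit $x$ to an anchor $h$. By Lemma~\ref{lem:move},
$$v(x)+\ell(x)-rs\ \le\ m(h)-\mu(h)\ \le\ t(h)\ \le\ m(h)+\mu(h)\ \le\ v(x)-\ell(x)+rs.$$
If $t(h)\in\{\alpha,\beta\}$, then $d_z(x,\sigma(t(h)))=|t(h)-v(x)|+\ell(x)\le rs$. If $\mu(h)=L/2$, then $rs\ge L/2+\ell(x)$. This exceeds the distance from $x$ to either joint, and by convexity, to every point of the base. So Lemma~\ref{lem:ext} extends $F_\pm$ to an $r$-Lipschitz map $S\to\Pi$. The definitions for neighboring beads agree where they overlap, as both give the shared joint.

Let $Y$ be the universal cover of $Z$. It is a doubly infinite chain of beads, hence CAT(0), and $\sigma$ lifts to a geodesic line in $Y$. A lift of $m(h)$ to $\R$ determines lifts of $t_\pm(h)$, and thus lifts $\tilde F_\pm(h)\in Y$. The values of $\tilde F_\pm$ at the ends of a path of length $s$ in $\Omega$ are at distance at most $rs$. To see this, cut the path at the first and last times, if any, when $\sigma(t_\pm)$ is a joint. Each outer piece lies in a single set $S$, and the middle piece is controlled by the Lipschitz bound on $t_\pm$.

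For $h\in\Omega$, define $W(h)$ to be the projection to $Z$ of the shortest path from $\tilde F_-(h)$ to $\tilde F_+(h)$. This set does not depend on the lift of $m(h)$. By convexity of the metric of $Y$, the map $W$ is $r$-Lipschitz along paths in $\Omega$. At an exit, $W(x)=\{x\}$. When $\mu(h)=L/2$, the set $W(h)$ is the whole curve $\sigma$, and we give $W$ this same value on $P\setminus\Omega$. Cutting a path in $P$ at its first and last points with $\mu\ge L/2$ shows that $W$ is $r$-Lipschitz on all of $P$. Thus $W$ is an $r$-guard map, as desired.
\end{proof}

\section{Worst-Case Polygons}\label{sec:lower}

In this section, we show that the constant in Theorem~\ref{thm:upper} cannot be improved.

\begin{theorem}[lower bound]\label{thm:lower}
In the moat model, the supremum of $r^*/\rho$ over all simple polygons is $\kappa$.
\end{theorem}

Fix $r$ with $1<r<\kappa$. We turn a solution of \eqref{eq:kappa} into polygons $P_N$ with $\rho\le N+O(1)$ and $r^*>rN$. Letting $N\to\infty$ and then $r\to\kappa$ proves the theorem.

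\subsection{Construction}

Take a solution $a,b,c,h$ of \eqref{eq:kappa}, perturbed so that $b\ne c$. We normalize it in steps that preserve~\eqref{eq:kappa}. Move whichever of $b,c$ is closer to $h$ along a ray on which its distances to the other two points of $\{a,b,c\}$ do not decrease, until $|hb|=|hc|$. Swap $b$ and $c$ if necessary and perturb $a$, so that $|ac|>|ab|$ and $a$ is not on the line $bc$. Scale so that $|ab|+|ac|=2$, and put $|bc|=2w$ and $L=2+2w$. Let $\bar a$ be the reflection of $a$ through the perpendicular bisector of $bc$. Finally, replace $h$ by the nearest point of the trapezoid $c\bar aab$, which is still on that bisector.

The points $\bar a$ and $a$ lie on an ellipse with foci $b$ and $c$. Let $E$ be the arc between them that avoids the line $bc$. Define
$$v(c)=-1,\qquad v(x)=1-|xb|=|xc|-1\quad\text{for }x\in E,\qquad v(b)=1.$$
The function $v$ strictly increases along $E$ from $\bar a$ to $a$. By \eqref{eq:kappa}, there is an $\epsilon\in(0,\frac12)$ such that
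\begin{equation}\label{eq:slack}
r\,|h\bar a|<L/2-v(\bar a)-\epsilon,\qquad r\,|hb|<L/2+1-\epsilon.
\end{equation}
Choose points $\bar a=a_0,a_1,\dots,a_k=a$ along $E$, symmetric about the bisector, with $|a_ia_{i+1}|<\epsilon/(r+1)$. Let $Q$ be the convex polygon $c\,a_0\cdots a_k\,b$. Give side $bc$ the \defn{weight} $2w$, and give every other side the difference of $v$ at its endpoints. The weights are positive, sum to $L$, and are at most the corresponding side lengths. For any two vertices $x,y$ of $Q$, the distance between $v(x)$ and $v(y)$ in $\Circ$ is at most $|xy|$.

For large $N$, form $P_N$ by attaching a \defn{spike} to the outside of each side of $Q$: an isosceles triangle whose two legs have total length $N$ times the weight of that side. Then $P_N$ is a simple polygon of perimeter $NL$.

\begin{lemma}
In the moat model, $P_N$ has sprint ratio at most $N+O(1)$, where the hidden constant depends only on $Q$.
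\end{lemma}

\begin{proof}
Let $p,q\in\partial P_N$. Half the tip angle of a spike has sine at least $1/N$, so $d_z(p,q)\le N|pq|$ if $p$ and $q$ are on the same spike. Otherwise, let $x$ and $y$ be the vertices of $Q$ at the feet of their legs, and let $s=|px|+|qy|$. Any escaper path from $p$ to $q$ meets $Q$, so $d_h(p,q)\ge s/2$ for large $N$. The points of $Q$ nearest to $p$ and $q$ are at most $|pq|$ apart, and are within $O(s/N)$ of $x$ and $y$ respectively. Therefore
\[d_z(p,q)\le s+N|xy|\le N|pq|+O(s)\le(N+O(1))\,d_h(p,q).\qedhere\]
\end{proof}

\subsection{Sliding Strategy}

Identify $\partial P_N$ with $\Circ$ using arc length divided by $N$, so as to extend $v$. Suppose for contradiction that the pursuer wins at speed ratio $rN$. In these units, Lemma~\ref{lem:guard} gives an $r$-guard map $W$.

A \defn{state} is a pair $(p,s)\in P_N\times\R$, and it is \defn{unguarded} if $s\bmod L\notin W(p)$. Write $(p,s)\prec(q,t)$ if $r|pq|<t-s$. This relation is transitive, and is a convex condition on the pair of states. A \defn{route} is a two-segment path $\omega_0\omega_1\omega_2$ contained in $P_N\times\R$ such that $\omega_0\prec\omega_1\prec\omega_2$ and the ends $\omega_0,\omega_2$ are unguarded. We regard a single segment as two segments split at the midpoint. A route is \defn{unguarded} if all of its states are.

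As in the APLO strategy of \cite[Section~4.3]{ESC}, the escaper can answer any pursuer motion while staying on a route, and has some speed to spare. The next lemma spends that spare speed on moving the route.

\begin{lemma}[Sliding Lemma]\label{lem:slide}
In a continuous one-parameter family of routes, if one route is unguarded, then all are.
\end{lemma}

\begin{proof}
The set of parameters whose route contains a guarded state is closed, so it suffices to show that it is open. Parameterize such a route as $(p(u),s(u))$ for $u\in[0,2]$, and suppose the state at $u_0$ is guarded. Then $0<u_0<2$. So $s(u_0)-s(0)$ is strictly greater than $r$ times the length of $p$ on $[0,u_0]$, and similarly on $[u_0,2]$.

For a nearby route $(p',s')$, there is a real number close to $s(u_0)$ that represents a point of $W(p'(u_0))$. Starting from it, follow $W$ along $p'$ in both directions. This gives a continuous real function $\zeta$ such that every state $(p'(u),\zeta(u))$ is guarded. By the two strict inequalities, $\zeta(0)>s'(0)$ and $\zeta(2)<s'(2)$. So $\zeta(u)=s'(u)$ for some $u$, and the nearby route also contains a guarded state.
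\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Define the states $\omega_c=(c,-1+\epsilon)$, $\omega_h=(h,L/2)$, and $\omega_b=(b,L+1-\epsilon)$, as well as $\nu_i=(a_i,v(a_i)+\epsilon)$. By \eqref{eq:slack}, $\nu_0\prec\omega_h\prec\omega_b$. The relation $\nu_i\prec\omega_b$ says that $(r-1)|a_ib|<L-2\epsilon$. It holds for $i=0$, and therefore for all $i$. We now apply Lemma~\ref{lem:slide} in four phases.
\begin{enumerate}
\item Let $o$ be the tip of the spike on $ab$. The segment from $(o,v(o)+\epsilon)$ to $(o,v(o)+L-\epsilon)$ is an unguarded route, because $o$ is an exit. Slide its two ends linearly down the two legs, to $\nu_k$ and $\omega_b$. The ends stay unguarded, and $\prec$ holds throughout by convexity. So the segment $\nu_k\omega_b$ is unguarded.
\item Slide the first end along the polygonal path $\nu_k\nu_{k-1}\cdots\nu_0$. This end stays unguarded: for a state $(x,s)$ between $\nu_i$ and $\nu_{i+1}$, the set $W(x)$ is within $(r+1)|a_ia_{i+1}|<\epsilon$ of $s-\epsilon$. Then move the middle of the route linearly to $\omega_h$. All of this happens in the convex set $Q\times\R$. So the segment $\omega_h\omega_b$ is unguarded.
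\item Reflect the plane through the bisector of $bc$ and replace $s$ by $L-s$. The mirror image of the first two phases shows that $\omega_c\prec\omega_h$ and that the segment $\omega_c\omega_h$ is unguarded. Thus $\omega_c\omega_h\omega_b$ is an unguarded route. Straighten it to the segment $\omega_c\omega_b$.
\item Let $o'$ be the tip of the spike on $bc$, so $v(o')=L/2$. Slide the two ends linearly up the legs of this spike, to $(o',-L/2+\epsilon)$ and $(o',3L/2-\epsilon)$. As in the first phase, we have a route throughout.
\end{enumerate}
The final route is unguarded, yet it contains the guarded state $(o',L/2)$. This contradiction shows that $r^*>rN$ for $P_N$, as desired.
\end{proof}

\section{Polyhedra and General Domains}\label{sec:general}

In this section, we assume nothing about the shape of the pursuer domain. The pursuer simply hops from exit to exit. We keep the idea behind the ``fringes'' of \cite[Section~3.1]{ESC}: the pursuer's zones of responsibility should overlap enough to pay for each switch. Let $D(h)$ denote the $d_h$-distance from $h$ to the nearest exit.

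\begin{lemma}[Hopping Lemma]\label{lem:hop}
Let $r\ge\rho$. Suppose that $D_h\setminus X$ is the union of sets $V(p)$, one for each exit $p$. Suppose there is a constant $K$ such that, whenever $h\in V(p)$,
\begin{enumerate}
\item $d_h(h,p)\le K\,D(h)$; and
\item for some exit $q$ and some $t\ge\max\{d_z(p,q)/r,\ D(h)/K\}$, the set $V(q)$ contains the closed $d_h$-ball of radius $t$ around $h$.
\end{enumerate}
Then $r^*\le r$.
\end{lemma}

\begin{proof}
Call $z\in D_z$ \defn{on time} for $h\notin X$ if there are an exit $q$ and a $t\ge0$ such that $d_z(z,q)\le rt$ and $V(q)$ contains the closed ball of radius $t$ around $h$. Such points exist, with $t=0$. Let $W(h)$ be the closure of the set of such points, and let $W(x)=\{x\}$ for exits. Necessarily $t\le D(h)$, so for every exit $x$,
$$d_z(z,x)\le rD(h)+\rho\big(KD(h)+d_h(h,x)\big)\le(r+\rho K+\rho)\,d_h(h,x).$$
Thus each $W(h)$ is compact, and $W$ is continuous at exits.

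Suppose the escaper follows a finite-length path that avoids $X$. A pursuer who starts on time stays on time by running to $q$, waiting until time $t$ has elapsed, choosing the next exit by (2), and repeating. Finitely many hops suffice, because $D$ has a positive lower bound on the path. So $W$ is $r$-Lipschitz along such paths. For a path that meets $X$, cut at its first and last exits. The outer pieces satisfy the bound by continuity, and the middle piece does because $\rho\le r$. Hence $W$ is an $r$-guard map.
\end{proof}

\subsection{Euclidean Regions}

\begin{theorem}\label{thm:euclid}
If $D_h\subseteq\R^k$ and $X\supseteq\partial D_h$, then $r^*\le2\sqrt7\,\rho$ for every pursuer domain.
\end{theorem}

The zones are built from empty balls. We choose each new ball by a proximal step, as in Minty's parameterization of a monotone map \cite{Min}.

\begin{proof}
On $D_h$, the function $D$ equals the Euclidean distance to $X$, and we extend it to $\R^k$ accordingly. Call an open Euclidean ball \defn{empty} if it lies in $D_h\setminus X$. For each empty ball with center $y$, radius $R>0$, and an exit $p$ on its boundary, include in $V(p)$ the closed ball with center $y+\frac15(p-y)$ and radius $\frac{16}{25}R$. This smaller ball contains $y$, so the sets $V(p)$ cover $D_h\setminus X$. Its points $h$ satisfy $D(h)\ge\frac4{25}R$ and $d_h(h,p)\le2R$, giving condition (1) of Lemma~\ref{lem:hop} with $K=13$.

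For condition (2), let $h\in V(p)$ come from such a ball $B$. Put $c=y+\frac15(p-y)$ and $a=\frac45R$, so that $|hc|\le\frac45a$. We claim that every exit $q$ with segment $hq\subseteq D_h$ satisfies
\begin{equation}\label{eq:power}
|qc|^2\ge a^2+\tfrac15d_h(p,q)^2.
\end{equation}
Let $x$ be the point where segment $hq$ meets $\partial B$. Then $d_h(p,q)\le|px|+|xq|$, and expanding gives $|xc|^2=a^2+\frac15|px|^2$. Every point $x'$ of segment $xq$ has $|x'c|\ge a\ge\frac54|hc|$, so $\cos\angle hx'c\ge\frac35$. Thus $|qc|\ge|xc|+\frac35|xq|$. The function $s\mapsto\sqrt{a^2+s^2/5}$ has slope at most $1/\sqrt5<\frac35$, so \eqref{eq:power} follows.

Now let $y'\in\R^k$ maximize $D(y')^2-5|y'h|^2$, and put $R'=D(y')$. Comparing with $y'=h$ shows that $R'\ge D(h)$ and $|y'h|<R'$. So the ball with center $y'$ and radius $R'$ contains $h$ and is empty. The point $m=y'+5(h-y')$ is a convex combination $\sum_i\lambda_iq_i$ of exits on the boundary of this ball. Otherwise, some direction would have positive inner product with $m-q$ for all such exits $q$, and moving $y'$ in that direction would increase the objective.

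Put $u=|my'|$ and $\Sigma=\sum_i\lambda_i|q_im|^2=R'^2-u^2$. Then $|mc|\le|mh|+|hc|\le\frac45(u+a)$, so $|mc|^2\le a^2+\frac{16}9u^2$ by Cauchy--Schwarz. Averaging \eqref{eq:power} over the $q_i$ gives
$$\sum_i\lambda_i\,\tfrac15d_h(p,q_i)^2\le\Sigma+|mc|^2-a^2\le\Sigma+\tfrac{16}9u^2=\tfrac{16}9R'^2-\tfrac79\Sigma.$$
So some $q=q_i$ satisfies $\frac15d_h(p,q)^2+\frac79|qm|^2\le\frac{16}9R'^2$. By Cauchy--Schwarz again,
$$\frac{d_h(p,q)}{\sqrt{28}}+\frac{|qm|}5\le\sqrt{\frac5{28}+\frac9{175}}\cdot\frac43R'=\sqrt{0.23}\cdot\frac43R'<\frac{16}{25}R'.$$
The distance from $h$ to $y'+\frac15(q-y')$ is $\frac15|qm|$. Hence $V(q)$ contains the ball of radius $t=\frac{16}{25}R'-\frac15|qm|$ around $h$. We have just shown that $t\ge d_z(p,q)/(2\sqrt7\,\rho)$, and $|qm|\le2R'$ gives $t\ge\frac6{25}D(h)$. So Lemma~\ref{lem:hop} applies.
\end{proof}

\subsection{Arbitrary Exit Sets}

\begin{theorem}\label{thm:eight}
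Every instance $(D_h,D_z,X)$ satisfies $r^*\le8\rho$. The constant $8$ is optimal, even when both domains are finite graphs.
\end{theorem}

\begin{proof}
We first give the pursuer strategy. Let $V(p)=\{h\notin X:d_h(h,p)\le3D(h)\}$. For $h\in V(p)$, let $q$ be a nearest exit and let $t=D(h)/2$. Then $d_z(p,q)\le4\rho D(h)=8\rho t$. Every $h'$ within distance $t$ of $h$ has $D(h')\ge t$ and $d_h(h',q)\le3t$, so it lies in $V(q)$. Thus Lemma~\ref{lem:hop} applies with $r=8\rho$ and $K=3$.

For the lower bound, let $D_h$ be the complete ternary tree of height $n$ with unit edges, and let $X$ be its set of leaves. Let $D_z$ be the complete graph on $X$, where edge $pq$ has length $d_h(p,q)$. This is an instance of the graph model of \cite{ESC}, with $\rho=1$. Fix $0<r<8$, choose $\gamma$ with $\frac14<\gamma<\frac2r$, and suppose there is an $r$-guard map $W$.

The escaper descends from the root at unit speed, while the pursuer follows $W$. At each node, the escaper picks an edge of $D_z$ containing the pursuer, and moves to a child whose subtree contains neither end of that edge. Both players finish at the same leaf $x$. We label each moment by the escaper's height, which is the time remaining. Define the \defn{level} of an exit to be $1$ plus the height of its lowest common ancestor with $x$.

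Let $p_0$ be the first exit visited by the pursuer, and let $p_{i+1}$ be the first exit visited after $p_i$ that has a smaller level. Let $b_i$ be the level of $p_i$, and let $\tau_i$ be the time remaining at that visit. The escaper's first choice ensures that $b_0=n+1>\tau_0$.

Suppose $b_i$ exceeds a large enough constant depending only on $r$ and $\gamma$. Then $p_{i+1}$ exists, and the pursuer reaches it by crossing a whole edge from an exit of level at least $b_i$. This crossing takes time at least $2(b_i-1)/r\ge\gamma b_i>1$. If it begins with time $\tau\le\tau_i$ remaining, then $0\le\tau_{i+1}\le\tau-\gamma b_i$. When the escaper is at height $\lceil\tau\rceil-1$, the pursuer is in the interior of this edge, so the escaper turns away from $p_{i+1}$. Hence $b_{i+1}\ge\tau\ge b_i/4$, and
$$\frac{\tau_{i+1}}{b_{i+1}}\le1-\frac{\gamma b_i}{\tau}\le1-\frac{\gamma b_i}{\tau_i}\le\frac{\tau_i}{b_i}-(2\sqrt\gamma-1).$$
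Levels shrink by a factor of at most $4$ per step, so for large $n$ this argument applies for more than $1/(2\sqrt\gamma-1)$ steps. Then $\tau_i/b_i$ becomes negative, a contradiction. So $r^*>r$ for large $n$.
\end{proof}

\section{Open Problems}

Our bounds leave three natural questions.
\begin{enumerate}
\item What is the optimal constant for the exterior model alone, or for convex polygons? Both lie between $(3+\sqrt5)/\sqrt2$ and $\kappa$. The stars of Section~\ref{sec:lower} rely on the pursuer being unable to cut across from one spike to another.
\item What is the optimal constant in Theorem~\ref{thm:euclid}? It lies between $\kappa$ and $2\sqrt7$. Does it depend on the dimension?
\item Is there an analog of Theorem~\ref{thm:eight} for two pursuers? As observed in \cite{ESC}, it is not even clear what should replace the sprint ratio.
\end{enumerate}

\begin{thebibliography}{AAD$^+$20}

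\bibitem[AAD$^+$20]{ESC}
Z.~Abel, H.~Akitaya, E.~D. Demaine, M.~L. Demaine, A.~Hesterberg, J.~S. Ku, and J.~Lynch.
Escaping a polygon. arXiv:2007.08965, 2020.

\bibitem[BH99]{BH}
M.~R. Bridson and A.~Haefliger.
\emph{Metric Spaces of Non-Positive Curvature}. Springer, 1999.

\bibitem[Con82]{Con}
R.~Connelly.
Rigidity and energy. \emph{Inventiones Mathematicae}, 66:11--33, 1982.

\bibitem[DK14]{DK}
E.~D. Demaine and J.~S. Ku.
Filling a hole in a crease pattern: Isometric mapping from prescribed boundary folding. arXiv:1410.6520, 2014.

\bibitem[Kir34]{Kir}
M.~D. Kirszbraun.
\"Uber die zusammenziehende und Lipschitzsche Transformationen. \emph{Fundamenta Mathematicae}, 22:77--108, 1934.

\bibitem[Kov26]{Kov}
L.~V. Kovalev.
Sharp Lipschitz retraction constants for hyperspaces of convex sets. arXiv:2612.09350, 2026.

\bibitem[KS88]{KS}
N.~N. Krasovskii and A.~I. Subbotin.
\emph{Game-Theoretical Control Problems}. Springer, 1988.

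\bibitem[LS97]{LS}
U.~Lang and V.~Schroeder.
Kirszbraun's theorem and metric spaces of bounded curvature. \emph{Geometric and Functional Analysis}, 7:535--560, 1997.

\bibitem[Min62]{Min}
G.~J. Minty.
Monotone (nonlinear) operators in Hilbert space. \emph{Duke Mathematical Journal}, 29:341--346, 1962.

\bibitem[VP24]{VP}
A.~Von Moll and M.~Pachter.
Complete solution of the Lady in the Lake scenario. arXiv:2401.14994, 2024.

\end{thebibliography}

\appendix

\section{Lipschitz Maps on the Boundary of a Planar Region Extend}\label{app}

The usual proof of Kirszbraun's theorem compares angles using the straight segment between two points of $A$. Here that segment may leave $S$. We replace it with a convex chain, and show that the chain is rigid by a stress argument like the one for spider webs \cite{Con}.

\begin{proof}[Proof of Lemma~\ref{lem:ext}]
Scale so that $r=1$, and let $d$ be the metric of $\Pi$. It suffices to extend $f$ to one more point $h\in S\setminus A$. Indeed, $A\cup\{h\}$ then satisfies the same hypotheses, so we can repeat along a dense sequence in the open set $S\setminus A$, and finish by continuity.

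Place $h$ at the origin. Let $V$ be the compact set of points $p\in A$ such that segment $hp$ lies in $S$. Choose $y\in\Pi$ to minimize
$$\lambda=\max_{p\in V}\frac{d(y,f(p))}{|p|}.$$
If $\lambda\le1$, then $f(h)=y$ works, because a shortest path from $h$ is straight until it first meets $A$. So suppose $\lambda>1$, and call $p\in V$ \defn{active} if it attains the maximum. Segment $hp$ then contains no other point $x\in A$, or else $d(y,f(p))\le\lambda|x|+|xp|<\lambda|p|$.

\paragraph{Angles shrink.}
We claim that any two distinct active points $p,q$ satisfy
\begin{equation}\label{eq:angle}
\angle_y(f(p),f(q))<\angle phq.
\end{equation}
Suppose not. Identify the plane with $\mathbb C$ so that $p$ has argument $0$ and $q$ has argument $\theta=\angle phq\in(0,\pi]$. Define $\phi:\Pi\to\mathbb C$ by $\phi(y)=0$ and
$$\phi(x)=d(y,x)\exp\big(i\min\{\theta,\ \angle_y(f(p),x)\}\big).$$
This map is $1$-Lipschitz, by the triangle inequality for angles and the cosine inequality. So $g=(\phi\circ f)/\lambda$ satisfies
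$$g(p)=p,\quad g(q)=q,\quad|g(x)|\le|x|,\quad|g(x)-g(x')|\le d_S(x,x')/\lambda\qquad(x,x'\in V).$$
If $\theta=\pi$, then $d_S(p,q)=|pq|$, and this is already a contradiction.

Otherwise, let $H$ be the convex hull of the points of $A$ in triangle $phq$. It meets sides $hp$ and $hq$ only at $p$ and $q$. Let $\Gamma$ be the convex arc of $\partial H$ from $p$ to $q$ that faces $h$. The part of the triangle outside $H$ is star-shaped around $h$ and avoids $\partial S$, so its closure lies in $S$. Thus $\Gamma\subseteq S$, and the extreme points of $H$ lie in $V$. By taking extreme points in finely spaced directions, we obtain points $p=x_0,x_1,\dots,x_k=q$ of $V$, in order along $\Gamma$, such that each subarc is shorter than $\lambda$ times its chord.

Let $\tau_j=x_{j+1}-x_j$ and $u_j=g(x_j)-x_j$. Then $u_0=u_k=0$, $|x_j+u_j|\le|x_j|$, and $|\tau_j+u_{j+1}-u_j|<|\tau_j|$. Squaring gives
$$u_j\cdot x_j\le0,\qquad u_{j+1}\cdot\tau_j<u_j\cdot\tau_j.$$
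Because $\Gamma$ bulges toward $h$, for $0<j<k$ we have $x_j=\alpha x_{j-1}+\beta x_{j+1}$ for some $\alpha,\beta>0$ with $\alpha+\beta\le1$. Equivalently, $\beta\tau_j=\alpha\tau_{j-1}+(1-\alpha-\beta)x_j$. So $u_j\cdot\tau_{j-1}<0$ implies $u_j\cdot\tau_j<0$, and hence $u_{j+1}\cdot\tau_j<0$. Starting from $u_1\cdot\tau_0<0$, induction gives $u_k\cdot\tau_{k-1}<0$. This contradicts $u_k=0$, proving \eqref{eq:angle}.

\paragraph{Improving $y$.}
Consider the compact set of initial directions of the shortest paths from $y$ to $f(p)$, over all active $p$. We claim that some direction into $\Pi$ makes an acute angle with all of them. If $y\in\partial\Pi$, then the directions into $\Pi$ form an interval. By \eqref{eq:angle}, the two extreme active directions are less than $\pi$ apart in this interval, so their bisector works. If $y$ is interior and the claim fails, then either two active directions are opposite, or three have pairwise angles summing to $2\pi$. Both contradict \eqref{eq:angle}, because the pairwise angles of three directions at $h$ sum to at most $2\pi$.

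Move $y$ in this direction, to $y_t$ at time $t$. For each $p\in V$, active or not, $d(y_t,f(p))<\lambda|p|$ holds for some small $t>0$. It then holds in a neighborhood of $p$ by continuity, and for all smaller $t>0$ by convexity. By compactness of $V$, a single $t$ works for all $p$, contradicting the minimality of~$\lambda$.
\end{proof}

\end{document}
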